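\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\BH}{{\sf B}(\mathcal{H})}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\pe}{{\bf e}}
\newcommand{\pf}{{\bf f}}
\newcommand{\pg}{{\bf g}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ee}{{\rm e}}

\begin{document}
\begin{center}
{\Large Exact solutions of the D-CTC condition\\[6pt] in quantum field theory}
\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}
${}$\\
{\bf Abstract} Deutsch's consistency condition for closed timelike curves (the D-CTC condition) requires that one part of a bipartite system leave a unitary process in the state in which it entered. Tolksdorf and Verch proved that in quantum field theory the condition has approximate solutions given by density matrices, and asked about exact ones. It is shown here that exact solutions do not always exist, but that they exist for a norm-open and dense set of unitaries, for all initial states of the other part at once. More precisely, for every unitary $U$ there is a self-adjoint contraction $G$ such that the condition is exactly solvable for $\ee^{i\theta G}U$ whenever $\theta\notin\pi\mathbb{Z}$, and it remains solvable on a ball of optimal radius around that unitary. If $U$ is local or a time translation, $G$ can be chosen local. The split property is not required, and for commuting type III factors on a separable Hilbert space no further hypothesis is needed. With an environment and the split property, the solutions can be chosen as product states, as in Deutsch's formulation. Without an environment, product solutions generically fail to exist for hyperfinite type ${\rm III}_1$ factors.

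\section{Introduction}

In 1991, Deutsch \cite{Deutsch} proposed to model the passage of a quantum system along a closed timelike curve (CTC) by a fixed point equation. A system part $A$ is prepared in a state $\varrho_A$ and interacts, through a unitary $U$, with a system part $B$ whose final state is then fed back as its initial state. Consistency demands a density matrix $\varrho_B$ with
\begin{equation}\label{Deutsch}
 \varrho_B={\rm Tr}_A\big(U(\varrho_A\otimes\varrho_B)U^*\big)\,.
\end{equation}
In finite dimensions there is always such a $\varrho_B$, by compactness and convexity of the state space.

Tolksdorf and Verch \cite{TV1} carried this requirement over to the operator algebraic approach to quantum field theory \cite{Haag}. There the system parts are described by commuting von Neumann algebras $\N_A$ and $\N_B$ on a Hilbert space $\Hi$, belonging to acausally related spacetime regions. The data are a unitary $U$ on $\Hi$ and a normal state $\omega_A$ on $\N_A$. A {\it solution of the D-CTC condition} is a normal state $\tilde\omega$ on $\BH$, that is, a density matrix state, such that
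\begin{equation}\label{DC}
 \tilde\omega(\ba)=\omega_A(\ba)\quad(\ba\in\N_A)\,,\qquad
 \tilde\omega(U^*\bb U)=\tilde\omega(\bb)\quad(\bb\in\N_B)\,.
\end{equation}
Their main result \cite[Prop.\ 3.3]{TV1} assumes that any two normal states on $\N_A$ and $\N_B$ have a common normal extension. It asserts that the first equation can then be met exactly, and the second up to an error $\varepsilon\|\bb\|$ with any prescribed $\varepsilon>0$. This applies on globally hyperbolic spacetimes, which contain no CTCs, and so it speaks against regarding \eqref{DC} as a signature of CTCs. However, weak-$*$ limit points of the approximate solutions need not be normal. In their conclusion, Tolksdorf and Verch leave open whether \eqref{DC} can be solved exactly under the same assumptions, and whether exact solvability might after all distinguish spacetimes with CTCs from those without.

Later work has produced exact solutions from compactness assumptions on the dynamics. For classical statistical systems, a tightness condition is used in \cite{TV2}. Tumulka and Weixler \cite{TW} solve \eqref{Deutsch} in infinite dimensions when the channel on its right hand side preserves a set of states with bounded mean energy and particle number. They also note that a shift has no fixed point; see \cite{Aaronson} for similar examples. For quantum fields, Verch \cite{Verch} obtained states which are analytic in the energy and fulfill both equations in \eqref{DC} approximately. The closest antecedent of our result that we know of is a theorem of Bartoszek and Kuna \cite{BK}: among all Markov operators on the trace class, those whose powers converge in norm to a projection of rank one form an open dense set. There one perturbs within a convex set of maps. In \eqref{DC} only the unitary may be perturbed, and we want one perturbation to serve for every $\omega_A$. The difference matters, since the corresponding statement about \eqref{Deutsch} is false (Prop.\ \ref{needed}).

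We now describe our results informally. Besides the hypothesis of \cite{TV1}, we suppose either that $\N_A$ and $\N_B$ are of type III, as is typical of local algebras, or that there is a third, properly infinite system part serving as an environment. No compactness or energy condition is imposed.
\\[6pt]
(I) For every unitary $U$ there is a self-adjoint $G$ with $\|G\|\le1$ such that, for all $\theta\notin\pi\mathbb{Z}$ and all $\omega_A$, the D-CTC condition for $\ee^{i\theta G}U$ has an exact solution. Moreover, for every $r\in(0,\sqrt2\,]$, within distance $r$ of $U$ lies the centre of an open ball of radius $r$ all of whose unitaries admit exact solutions for all $\omega_A$. Thus exact solvability holds on a norm-open dense set. This remains true within the unitary group of any factor containing the system parts, in particular for local processes (Prop.\ \ref{main}).
\\[6pt]
(II) The perturbation cannot be omitted, and the radius $r$ cannot be increased. Exact solutions exist for all $U$ if and only if $\N_B$ is finite dimensional. In quantum field theory, the unitaries admitting no solution for any $\omega_A$ are even dense in the strong operator topology (Prop.\ \ref{nogo}). This answers the question of \cite{TV1}.
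\\[6pt]
(III) Given an environment and the split property, the solutions in (I) can be chosen as product states across $\N_A$ and $\N_B$. By contrast, let $U$ couple only $A$ and $B$, and let $\N_B$ be the hyperfinite type ${\rm III}_1$ factor. Then for any given $\omega_A$, a generic $U$ has solutions but no product solution (Prop.\ \ref{noproduct}).
\\[6pt]
Section 2 fixes the setting and collects the facts about normal states that we need. In Section 3 we derive a criterion for exact solvability and show that it is generically fulfilled. Section 4 treats processes without solutions. A Conclusion follows in Section 5, and two auxiliary lemmas are proved in the Appendix, Section 6.

\section{Bipartite systems in quantum field theory}

\subsection{Local algebras and independence}

Throughout, $\Hi$ is a separable Hilbert space, von Neumann algebras on $\Hi$ contain $\one$, and $\N_A\subset\N_B'$. We write $\N_A\vee\N_B$ for the von Neumann algebra generated by $\N_A$ and $\N_B$. The example to keep in mind is $\N_A=\N(O_A)$, $\N_B=\N(O_B)$ for a family of local von Neumann algebras $\N(O)$ and acausally related regions $O_A,O_B$. Standard facts on von Neumann algebras can be found in \cite{Takesaki}.

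Except in Prop.\ \ref{needed}(a), we assume the {\it Schlieder property}:
\begin{equation}\label{Schlieder}
 \pe\pf\ne0\quad\text{for all non-zero projections }\pe\in\N_A,\ \pf\in\N_B\,.
\end{equation}
It holds automatically if one of the two algebras is a factor. By the results of Roos \cite{Roos} and of Florig and Summers \cite{FS}, commuting von Neumann algebras on a separable Hilbert space fulfill \eqref{Schlieder} if and only if any two normal states on them have a common normal extension to $\BH$. So \eqref{Schlieder} is precisely the hypothesis of \cite[Prop.\ 3.3]{TV1}. The split property \cite{Haag} yields the stronger statement
\begin{itemize}
 \item[(P)] Any normal states $\omega_A$ on $\N_A$ and $\omega_B$ on $\N_B$ have a normal extension $\varphi$ with $\varphi(\ba\bb)=\omega_A(\ba)\omega_B(\bb)$,
\end{itemize}
which will be used only where product states are concerned.

Our existence results need one of the following two hypotheses.
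\begin{itemize}
 \item[(H1)] $\N_A$ and $\N_B$ are of type III. In this case we set $\N_0=\N_A\vee\N_B$.
 \item[(H2)] There is a properly infinite von Neumann algebra $\N_C$ commuting with $\N_A$ and $\N_B$. In this case we set $\N_0=\N_A\vee\N_B\vee\N_C$.
\end{itemize}
For the type of local algebras see \cite{Haag,BDF}. Under (H1) the regions may touch, as a wedge and its causal complement do. Under (H2) one may think of $\N_C=\N(O_C)$ for a third region, acausally related to $O_A$ and $O_B$. In either case we fix isometries $s_1,s_2,\ldots$ with mutually orthogonal ranges, taken from $\N_A$ under (H1) and from $\N_C$ under (H2). They satisfy
\begin{equation}\label{Cuntz}
 s_k\in\N_0\,,\qquad s_j^*\bb s_k=\delta_{jk}\bb\quad(\bb\in\N_B)\,,\qquad s_ks_k^*\to0\ \text{ strongly.}
\end{equation}
The next definition specifies where perturbations of $U$ may be taken from.

\begin{definition}
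A von Neumann algebra $\M$ on $\Hi$ is {\em admissible} for a unitary $U$ if it contains $\N_0$ and $U\N_0U^*$, and if every non-zero projection of $\N_B$ is the range projection of an isometry in $\M$.
\end{definition}
The last requirement is automatic if $\N_B$ is a type III factor. It is also automatic if $\M$ is a factor: by \eqref{Cuntz} every non-zero projection of $\N_B$ is infinite in $\M$, and hence equivalent to $\one$. Therefore $\BH$ is admissible for every $U$, and a factor containing $\N_0$ is admissible for each of its own unitaries. If $U$ implements a time translation, any local factor $\N(O)$ is admissible as soon as $O$ contains the regions of the system parts and their translates.

\subsection{Normal states}

We let $\BH$ act on the first factor of $\mathcal{K}=\Hi\otimes\ell^2$. Every normal state on $\BH$ then has the form $\omega^\xi=\langle\xi,\,.\,\xi\rangle$ for a unit vector $\xi\in\mathcal{K}$; scalar products are linear in the second entry. On bounded sets, the strong topologies on $\Hi$ and on $\mathcal{K}$ agree. The norms of the restrictions of a functional $\chi$ to $\N_A$, $\N_B$ and $\N_A\vee\N_B$ are denoted by $\|\chi\|_A$, $\|\chi\|_B$ and $\|\chi\|_{AB}$.

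\begin{lemma}\label{dense}
Let $\mathscr{D}$ be a convex set of normal states on a von Neumann algebra $\N$. Suppose that each non-zero projection of $\N$ has expectation value $1$ in some element of $\mathscr{D}$. Then $\mathscr{D}$ is norm dense in the set of normal states.
\end{lemma}
{\it Proof.} Otherwise the Hahn-Banach theorem gives a normal state $\omega$ and a self-adjoint $x\in\N$ with $\omega(x)>\sup_{\varphi\in\mathscr{D}}\varphi(x)$. Applying the assumption to spectral projections of $x$ shows that this supremum is $\max{\rm spec}(x)$, a contradiction. \hfill$\Box$
\\[6pt]
The following two lemmas are consequences of known results, and their proofs are given in the Appendix. The first is a form of Uhlmann's theorem \cite{Uhlmann}.

\begin{lemma}\label{lift}
Let $\varphi$ be a normal state on $\BH$ and $\omega$ a normal state on a von Neumann algebra $\N\subset\BH$. Then $\omega$ has a normal extension $\varphi'$ to $\BH$ with $\|\varphi'-\varphi\|\le2\,\|\varphi|_{\N}-\omega\|^{1/2}$.
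\end{lemma}

\begin{lemma}\label{divide}
Let $\omega$ be a normal state on a type III algebra $\N\subset\BH$, let $n\in\mathbb{N}$ and $\eta>0$. There are mutually orthogonal projections $\pe_1,\ldots,\pe_n\in\N$ and normal states $\omega_1,\ldots,\omega_n$ on $\N$ with $\omega_i(\pe_i)=1$ and $\|\omega-\frac1n\sum_i\omega_i\|\le\eta$.
\end{lemma}

\subsection{States with small support}

Under either hypothesis, given partial states can be realized, approximately, by states with arbitrarily small support. To treat both cases together we put
\begin{equation}
 |\chi|=\max\{\|\chi\|_A,\|\chi\|_B\}\quad\text{under (H1)}\,,\qquad |\chi|=\|\chi\|_{AB}\quad\text{under (H2)}\,.
\end{equation}

\begin{lemma}\label{small}
Assume (H1) or (H2). For every normal state $\varphi$ on $\BH$ there are normal states $\varphi_n$ on $\BH$ and projections $p_n\in\N_0$ such that
\begin{equation}
 |\varphi_n-\varphi|\to0\,,\qquad\varphi_n(p_n)=1\,,\qquad p_n\to0\ \text{ strongly.}
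\end{equation}
\end{lemma}
{\it Proof.} Under (H2), take $\varphi_n=\varphi(s_n^*\,.\,s_n)$ and $p_n=s_ns_n^*$.

Under (H1), apply Lemma \ref{divide} with $\eta=1/n$ to the restrictions of $\varphi$ to $\N_A$ and to $\N_B$. This gives projections $\pe_i$ and states $\omega_i$ for $\N_A$, and projections $\pf_j$ and states $\sigma_j$ for $\N_B$. We read the indices modulo $n$. Let $\varphi_{i,j}$ be a common normal extension of $\omega_i$ and $\sigma_j$, so that $\varphi_{i,j}(\pe_i\pf_j)=1$. Fix a faithful normal state $\mu$ on $\BH$. The $n$ projections $\sum_i\pe_i\pf_{i+k}$, $k=1,\ldots,n$, are mutually orthogonal. Hence one of them, which we call $p_n$, has $\mu(p_n)\le1/n$. With the corresponding $k$, put $\varphi_n=\frac1n\sum_i\varphi_{i,i+k}$. Then $\varphi_n(p_n)=1$. The partial states of $\varphi_n$ are $\frac1n\sum_i\omega_i$ and $\frac1n\sum_j\sigma_j$, so $|\varphi_n-\varphi|\le1/n$. Since $\mu$ is faithful, $p_n\to0$ strongly. \hfill$\Box$

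\section{The D-CTC condition for generic unitary processes}

We begin with a sufficient condition for exact solvability, for which (H1) and (H2) are not needed.

\begin{definition}
A unitary $U$ on $\Hi$ is called {\em solvable} if \eqref{DC} has a normal solution for every normal state $\omega_A$ on $\N_A$. The {\em transition constant} of $U$ is
\begin{equation}
 \kappa(U)=\inf\|\pg\,U\,\pe\pf\|\,,
\end{equation}
the infimum being taken over all non-zero projections $\pe\in\N_A$ and $\pf,\pg\in\N_B$.
\end{definition}
Thus $\kappa(U)>0$ says that any final property $\pg$ of $B$ can be reached from any initial properties $\pe$ and $\pf$, with an amplitude bounded from below. For example, $\kappa(U)=1$ if $\N_B$ is a factor and $U^*\N_BU$ commutes with $\N_A\vee\N_B$, as happens for a large spacelike translation.

For a projection $\pg$, the map $\psi\mapsto(\|\pg\psi\|,\|(\one-\pg)\psi\|)$ from unit vectors to the unit circle does not increase distances. Consequently, for unitaries $U,V$ and any unit vector $\xi$,
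\begin{equation}\label{angle}
 \big|\arcsin\|\pg U\xi\|-\arcsin\|\pg V\xi\|\,\big|\le2\arcsin\tfrac12\|U-V\|\,,
\end{equation}
and it follows that
\begin{equation}\label{Lipschitz}
 |\arcsin\kappa(U)-\arcsin\kappa(V)|\le2\arcsin\tfrac12\|U-V\|\,.
\end{equation}
In particular, $\kappa$ is norm continuous.

For a normal state $\varphi$ on $\BH$, let $D_U\varphi$ be the functional on $\N_B$ given by
\begin{equation}
 D_U\varphi(\bb)=\varphi(U^*\bb U)-\varphi(\bb)\,.
\end{equation}
It belongs to the real Banach space $\mathscr{X}$ of hermitian normal functionals on $\N_B$ that vanish at $\one$. The second equation in \eqref{DC} reads $D_U\tilde\omega=0$.

\begin{lemma}\label{open}
Let $\mathscr{C}$ be a norm closed convex set of normal states on $\BH$, and let $c>0$. Suppose that for any non-zero projections $\pf,\pg\in\N_B$ there is a sequence $\varphi_n\in\mathscr{C}$ with
\begin{equation}\label{reach}
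 \varphi_n(\pf)\to1\quad\text{and}\quad\liminf_n\varphi_n(U^*\pg U)\ge c\,.
\end{equation}
Then every $\chi\in\mathscr{X}$ with $\|\chi\|<2c$ is of the form $D_U\varphi$ with $\varphi\in\mathscr{C}$.
\end{lemma}
{\it Proof.} Let $\bb\in\N_B$ be self-adjoint and not a multiple of $\one$, and let $\alpha<\beta$ be the endpoints of its spectrum. For $0<\delta<\beta-\alpha$, let $\pf$ and $\pg$ be its spectral projections for $[\alpha,\alpha+\delta]$ and $[\beta-\delta,\beta]$. For the sequence in \eqref{reach} we have $\limsup_n\varphi_n(\bb)\le\alpha+\delta$. Since $\bb\ge\alpha\one+(\beta-\alpha-\delta)\pg$, we also have $\liminf_n\varphi_n(U^*\bb U)\ge\alpha+(\beta-\alpha-\delta)c$. Letting $\delta\to0$ gives
\begin{equation}
 \sup_{\varphi\in\mathscr{C}}D_U\varphi(\bb)\ge c\,(\beta-\alpha)\,.
\end{equation}
Let $\mathscr{B}$ be the closed ball of radius $2c$ about $0$ in $\mathscr{X}$. Any $\chi\in\mathscr{B}$ satisfies $\chi(\bb)=\chi(\bb-\frac{\alpha+\beta}2\one)\le c(\beta-\alpha)$. By the Hahn-Banach theorem, $\mathscr{B}$ lies in the norm closure of the convex set $D_U\mathscr{C}$.

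The closure is removed by the iteration familiar from the open mapping theorem. Given $\chi\in\mathscr{X}$ with $\|\chi\|<2c$, choose $t\in(0,1)$ with $\chi_0=\chi/(1-t)\in\mathscr{B}$. If $\chi_n\in\mathscr{B}$ has been defined, pick $\rho_n\in\mathscr{C}$ with $\|\chi_n-D_U\rho_n\|\le2ct$, and set $\chi_{n+1}=(\chi_n-D_U\rho_n)/t\in\mathscr{B}$. Then $\chi_0=\sum_{n\ge0}t^nD_U\rho_n$. The series $\varphi=(1-t)\sum_{n\ge0}t^n\rho_n$ converges in norm to an element of $\mathscr{C}$, and $D_U\varphi=\chi$. \hfill$\Box$

\begin{proposition}\label{criterion}
If $\kappa=\kappa(U)>0$, then $U$ is solvable. More precisely, let $\varphi$ be any normal extension of $\omega_A$ to $\BH$, and let
\begin{equation}\label{lambda}
 0<\lambda<\frac{2\kappa^2}{2\kappa^2+\|D_U\varphi\|}\,.
\end{equation}
Then \eqref{DC} has a normal solution $\tilde\omega\ge\lambda\varphi$. If $\omega_A$ is faithful, there is a solution which is faithful on $\BH$.
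\end{proposition}
{\it Proof.} Let $\mathscr{C}$ be the set of normal extensions of $\omega_A$. We verify \eqref{reach} with $c=\kappa^2$. Fix $\pf,\pg$ and $c'<\kappa^2$, and let $\mathscr{D}$ be the convex set of normal states $\rho$ on $\BH$ with $\rho(\pf)=1$ and $\rho(U^*\pg U)\ge c'$. For each non-zero projection $\pe\in\N_A$ there is a unit vector $\psi\in\pe\pf\Hi$ with $\|\pg U\psi\|^2\ge c'$. Its vector state lies in $\mathscr{D}$ and takes the value $1$ on $\pe$. By Lemma \ref{dense}, $\omega_A$ is a norm limit of restrictions of elements of $\mathscr{D}$. By Lemma \ref{lift}, the distance between $\mathscr{C}$ and $\mathscr{D}$ is therefore zero. As $c'<\kappa^2$ was arbitrary, \eqref{reach} follows.

By \eqref{lambda}, $\chi=-\frac{\lambda}{1-\lambda}D_U\varphi$ has norm less than $2\kappa^2$. Lemma \ref{open} provides $\varphi'\in\mathscr{C}$ with $D_U\varphi'=\chi$, and $\tilde\omega=\lambda\varphi+(1-\lambda)\varphi'$ solves \eqref{DC}.

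For the last assertion, it suffices to find a faithful element of $\mathscr{C}$. Take $\varphi\in\mathscr{C}$ and a strongly dense sequence $(u_k)_{k\ge1}$ in the unitary group of $\N_A'$. Then $\sum_k2^{-k}\varphi(u_k^*\,.\,u_k)$ lies in $\mathscr{C}$. Its support projection commutes with $\N_A'$, so it belongs to $\N_A$. It has expectation value $1$ in the faithful state $\omega_A$, so it equals $\one$. \hfill$\Box$
\\[8pt]
Since $\tilde\omega\ge\lambda\varphi$ implies $\|\tilde\omega-\varphi\|\le2(1-\lambda)$, an approximate solution with error $\varepsilon$ lies within distance $\varepsilon/\kappa^2$ of an exact one. A faithful solution has the Reeh-Schlieder property in the form used in \cite{Verch}, namely faithfulness on the local algebras. There is no conflict with the negative results \cite[Props.\ 3.1, 3.2]{TV1}, which rest on analyticity, or on cyclic vectors together with a bound on correlations.

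We now come to the main result, which shows that the criterion is met after an arbitrarily small perturbation.

\begin{proposition}\label{main}
Assume (H1) or (H2). Let $U$ be any unitary on $\Hi$, and let $\M$ be admissible for $U$. Then there is a self-adjoint $G\in\M$ with $\|G\|\le1$ such that the unitaries $U_\theta=\ee^{i\theta G}U$ have the following properties.
\begin{itemize}
 \item[(a)] $\kappa(U_\theta)\ge|\sin\theta|$ for all $\theta\in\mathbb{R}$. In particular, $U_\theta$ is solvable for $\theta\notin\pi\mathbb{Z}$.
 \item[(b)] Let $0<\theta\le\pi/2$ and $r=2\sin(\theta/2)$. Then $\|U_\theta-U\|\le r$, and every unitary $V$ on $\Hi$ with $\|V-U_\theta\|<r$ has $\kappa(V)>0$ and is solvable.
 \item[(c)] If $\N_0$ is defined by (H2), and (P) holds, then every $V$ as in (b) has, for every normal $\omega_A$, a normal solution of product form, $\tilde\omega(\ba\bb)=\omega_A(\ba)\tilde\omega(\bb)$.
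\end{itemize}
Consequently, if $\M\supset\N_0$ and either $\M$ is a factor or $\N_B$ is a type III factor, the solvable unitaries contain a norm-open dense subset of the unitary group of $\M$.
\end{proposition}
The operator $G$ is supplied by the next lemma. The idea is that, by Lemma \ref{small}, any one transition between partial states can be built into $G$ on a very small subspace. Baire's theorem then allows us to build in all transitions at once. Let $\mathscr{G}$ be the set of self-adjoint contractions in $\M$. It is completely metrizable in the strong operator topology.

\begin{lemma}\label{Baire}
Under the assumptions of Prop.\ \ref{main}, all $G$ in a dense $G_\delta$ subset of $\mathscr{G}$ have the following property. For every normal state $\varphi$ on $\BH$ and every normal state $\tau$ on $\N_B$ there are unit vectors $\xi_n,\zeta_n\in\mathcal{K}$ with
\begin{equation}\label{tasks}
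 |\omega^{\xi_n}-\varphi|\to0\,,\qquad\|\omega^{\zeta_n}-\tau\|_B\to0\,,\qquad\|GU\xi_n-\zeta_n\|\to0\,.
\end{equation}
\end{lemma}
{\it Proof.} For $\eta>0$, let $\mathscr{O}(\varphi,\tau,\eta)$ be the set of $G\in\mathscr{G}$ for which some pair of unit vectors $\xi,\zeta$ makes the three quantities in \eqref{tasks} smaller than $\eta$. This set is strongly open, and we show below that it is dense. The lemma then follows from Baire's theorem and the triangle inequality, by intersecting over $\eta=1/m$, $m\in\mathbb{N}$, and over countable norm dense sets of states $\varphi$ and $\tau$.

Let $G_0\in\mathscr{G}$. Take $\varphi_n$ and $p_n$ from Lemma \ref{small}, and write $\varphi_n=\omega^{\xi_n}$. Put $\psi_n=U\xi_n$ and $P_n=Up_nU^*$. Then $P_n\in\M$, $P_n\psi_n=\psi_n$, and $P_n\to0$ strongly.

In a first step we bring part $B$ close to the state $\tau$. For fixed $n$, consider the states $\omega^{w\psi_n}$ restricted to $\N_B$, where $w$ runs through the isometries of $\M$. They form a convex set, because by \eqref{Cuntz} the isometry $w=\sqrt t\,s_1w'+\sqrt{1-t}\,s_2w''$ satisfies
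\[
 w^*\bb w=t\,w'^*\bb w'+(1-t)\,w''^*\bb w''\qquad(\bb\in\N_B)\,.
\]
By admissibility, this set fulfills the assumption of Lemma \ref{dense}. Hence there is an isometry $w_n\in\M$ with $\|\omega^{w_n\psi_n}-\tau\|_B<1/n$. Choose $k_n\ge n$ with $\|s_{k_n}^*\psi_n\|<1/n$, and put
\[
 v_n=s_{k_n}w_n\,,\qquad Q_n=v_nv_n^*\,,\qquad\zeta_n=v_n\psi_n\,.
\]
By \eqref{Cuntz} and $Q_n\le s_{k_n}s_{k_n}^*$, we have
\begin{equation}\label{Qn}
 \|\omega^{\zeta_n}-\tau\|_B<1/n\,,\qquad\|Q_n\psi_n\|<1/n\,,\qquad Q_n\to0\ \text{ strongly.}
\end{equation}

In a second step we modify $G_0$ so that it nearly maps $\psi_n$ to $\zeta_n$. Set
\begin{equation}
 y_n=P_n(\one-Q_n)\,,\qquad z_n=(\one-P_n)(\one-Q_n)\,,\qquad G_n=z_n^*G_0z_n+v_ny_n+y_n^*v_n^*\,.
\end{equation}
The operator $G_n\in\M$ is self-adjoint. Since $z_n^*z_n+y_n^*y_n+v_nv_n^*=\one$, every vector $\psi$ satisfies
\[
 |\langle\psi,G_n\psi\rangle|\le\|z_n\psi\|^2+2\|y_n\psi\|\,\|v_n^*\psi\|\le\|\psi\|^2\,,
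\]
so $G_n\in\mathscr{G}$. In the strong topology, $z_n$ and $z_n^*$ tend to $\one$, while $y_n$ and $v_n^*=v_n^*Q_n$ tend to $0$. Hence $G_n\to G_0$ strongly. Finally, by $P_n\psi_n=\psi_n$ and \eqref{Qn}, each of the vectors $z_n\psi_n$, $y_n\psi_n-\psi_n$ and $v_n^*\psi_n$ has norm less than $1/n$. This gives $\|G_nU\xi_n-\zeta_n\|<3/n$. Thus $G_n\in\mathscr{O}(\varphi,\tau,\eta)$ for large $n$, which proves density. \hfill$\Box$
\\[8pt]
{\it Proof of Prop.\ \ref{main}.} Choose $G$ as in Lemma \ref{Baire}. Let $\varphi$ be a normal state on $\BH$ and $\pg\in\N_B$ a non-zero projection. Choose a normal state $\tau$ on $\N_B$ with $\tau(\pg)=1$, and take $\xi_n,\zeta_n$ as in \eqref{tasks}. We claim that, for all $\theta\in\mathbb{R}$,
\begin{equation}\label{sine}
 \liminf_n\|\pg U_\theta\xi_n\|\ge|\sin\theta|\,.
\end{equation}
Let $m_n$ be the spectral measure of $G$ in the vector $\psi_n=U\xi_n$. Since $\|G\psi_n\|\to1$, we have $\int(1-x^2)\,dm_n(x)\to0$, so the measures $m_n$ concentrate at $\pm1$. The function $x\sin(\theta x)$ equals $\sin\theta$ at both points. Therefore
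\[
 {\rm Im}\,\langle G\psi_n,\ee^{i\theta G}\psi_n\rangle=\int x\sin(\theta x)\,dm_n(x)\to\sin\theta\,.
\]
On the other hand, $\|(\one-\pg)\zeta_n\|\to0$, and hence $\|\pg\zeta_n-G\psi_n\|\to0$. Together with $\|\pg U_\theta\xi_n\|\ge|\langle\pg\zeta_n,\ee^{i\theta G}\psi_n\rangle|$, this proves \eqref{sine}.

(a) Given non-zero projections $\pe\in\N_A$ and $\pf\in\N_B$, use \eqref{Schlieder} to choose $\varphi$ with $\varphi(\pe\pf)=1$. Then $\omega^{\xi_n}(\pe)$ and $\omega^{\xi_n}(\pf)$ tend to $1$, so $\|(\one-\pe\pf)\xi_n\|\to0$. By \eqref{sine}, $\|\pg U_\theta\pe\pf\|\ge|\sin\theta|$. Solvability follows from Prop.\ \ref{criterion}.

(b) The bound $\|U_\theta-U\|\le r$ follows from $\|G\|\le1$. If $\|V-U_\theta\|<r$, then $\theta'=2\arcsin\frac12\|V-U_\theta\|$ is less than $\theta$. By (a) and \eqref{Lipschitz}, $\kappa(V)\ge\sin(\theta-\theta')>0$.

(c) Let $\mathscr{C}$ be the set of normal states $\rho$ on $\BH$ with $\rho(\ba\bb)=\omega_A(\ba)\rho(\bb)$ for all $\ba\in\N_A$, $\bb\in\N_B$. It is closed and convex, and its elements extend $\omega_A$. Given non-zero projections $\pf,\pg\in\N_B$, use (P) to choose $\varphi\in\mathscr{C}$ with $\varphi(\pf)=1$. By \eqref{sine} and \eqref{angle}, $\liminf_n\|\pg V\xi_n\|\ge\sin(\theta-\theta')$. Under (H2), \eqref{tasks} gives $\|\omega^{\xi_n}-\varphi\|_{AB}\to0$. Lemma \ref{lift} thus yields normal states $\varphi_n$ which agree with $\varphi$ on $\N_A\vee\N_B$ and satisfy $\|\varphi_n-\omega^{\xi_n}\|\to0$. They lie in $\mathscr{C}$ and fulfill \eqref{reach} for $V$, with $c=\sin^2(\theta-\theta')$. Lemma \ref{open}, with $\chi=0$, provides the solution.

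For the final assertion, $\M$ is admissible for each of its unitaries. The set where $\kappa>0$ is open by \eqref{Lipschitz} and dense by (a). \hfill$\Box$
\\[8pt]
An exact solution for $U_\theta$ solves the condition for $U$ up to an error $2|\theta|\,\|\bb\|$. So under (H1) or (H2), Prop.\ \ref{main} contains \cite[Prop.\ 3.3]{TV1}. It shows in addition that the whole error can be ascribed to an arbitrarily small change of the process, which does not depend on $\omega_A$.

\section{Unitary processes without solutions}

In this section we show that neither the conclusion nor the hypotheses of Prop.\ \ref{main} leave much room. We call a unitary $U$ {\it obstructed} if there is no state $\varphi$ on $\BH$ which is normal on $\N_B$ and satisfies $\varphi(U^*\bb U)=\varphi(\bb)$ for all $\bb\in\N_B$. For such $U$, \eqref{DC} has no solution for any $\omega_A$, not even among locally normal states. Part (a) of the next result adapts the shift example of \cite{TW} and Deutsch's fixed point argument.

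\begin{proposition}\label{nogo}
${}$
\begin{itemize}
 \item[(a)] If $\N_B$ is finite dimensional, every unitary on $\Hi$ is solvable. If $\N_B$ is infinite dimensional, there is an obstructed unitary.
 \item[(b)] Let $\N_B$ be properly infinite and $\M\supset\N_B$ a von Neumann algebra. Then the obstructed unitaries are strongly dense in the unitary group of $\M$. Moreover, $\N_B$ contains obstructed unitaries arbitrarily close to $\one$ in norm.
\end{itemize}
\end{proposition}
{\it Proof.} (a) Let $\N_B$ be finite dimensional, with matrix units $e^\alpha_{jk}$, where $\alpha$ labels the simple summands. Choose normal extensions $\varphi_\alpha$ of $\omega_A$ with $\varphi_\alpha(e^\alpha_{11})=1$. For a state $\sigma$ on $\N_B$, the formula
\[
 E\sigma=\sum_{\alpha,j,k}\sigma(e^\alpha_{jk})\,\varphi_\alpha(e^\alpha_{1j}\,.\,e^\alpha_{k1})
\]
defines a normal state on $\BH$ which extends $\omega_A$ and $\sigma$. The affine map $\sigma\mapsto(E\sigma)(U^*\,.\,U)|_{\N_B}$ has a fixed point $\sigma$, and $E\sigma$ then solves \eqref{DC}.

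If $\N_B$ is infinite dimensional, it contains infinitely many mutually orthogonal non-zero projections. By grouping them we obtain projections $\pf_n\in\N_B$, $n\in\mathbb{Z}$, of infinite rank and with sum $\one$. Choose a unitary with $U^*\pf_nU=\pf_{n-1}$. For an invariant state, $\varphi(\pf_n)$ is independent of $n$, which is incompatible with $\sum_n\varphi(\pf_n)=1$.

(b) $\N_B$ contains a unital copy of ${\sf B}(\ell^2)$, with diagonal matrix units $e_1,e_2,\ldots$ Write a given unitary of $\M$ as $\ee^{ih}$ with $h=h^*\in\M$. For $m\in\mathbb{N}$, put $\pf_0=e_1+\cdots+e_m$, and let $\pf_n$, $n\in\mathbb{Z}\setminus\{0\}$, enumerate the sums over the subsequent blocks of length $m$. These projections are mutually equivalent in $\N_B$. So there is a unitary $S\in\M$ which acts as $\ee^{i\pf_0h\pf_0}$ on $\pf_0\Hi$, maps $\pf_{-1}\Hi$ onto $\pf_1\Hi$, and maps $\pf_n\Hi$ onto $\pf_{n+1}\Hi$ for $n\ne-1,0$. Choose $w\in\N_B$ with $w^*w=\pf_0$ and $ww^*=\pf_1$, and set
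\[
 R=\ee^{(w-w^*)/m}\,,\qquad U=SR\,.
\]
As $m\to\infty$, $\pf_0\to\one$ strongly and $R\to\one$ in norm, so $U\to\ee^{ih}$ strongly. We have
\[
 U^*\pf_nU=\pf_{n-1}\quad(n\le-1\text{ or }n\ge3)\,,\qquad U^*\pf_1U=\pf_{-1}\,,\qquad U^*\pf_2U=R^*\pf_1R\,.
\]
Suppose $\varphi$ is normal and $U$-invariant on $\N_B$. Then $\varphi(\pf_n)$ is constant on each of the infinite sets $\{n\ge2\}$ and $\{n\le-1\}\cup\{1\}$, so it vanishes there. Normality gives $\varphi(\pf_0)=1$. But then $0=\varphi(\pf_2)=\varphi(\pf_0R^*\pf_1R\pf_0)=\sin^2(1/m)$, which is false. Hence $U$ is obstructed.

Finally, the copy of ${\sf B}(\ell^2)$ contains unitaries without eigenvectors arbitrarily close to $\one$. They commute with no density matrix on $\ell^2$, and are therefore obstructed. \hfill$\Box$
\\[8pt]
It follows that the constants in Prop.\ \ref{main} are optimal. If $U$ is obstructed, no ball of radius larger than $r$ whose centre lies within distance $r$ of $U$ consists of solvable unitaries, since it contains $U$. Also $\kappa(U)=0$ for such $U$, so by \eqref{Lipschitz} equality holds in Prop.\ \ref{main}(a) for $|\theta|\le\pi/2$.

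Next we show that neither the Schlieder property nor the alternative (H1)/(H2) can be dropped.

\begin{proposition}\label{needed}
In each of the following situations there are a normal state $\omega_A$ and a non-empty norm-open set of unitaries on $\Hi$ for which \eqref{DC} has no normal solution.
\begin{itemize}
 \item[(a)] (H1) or (H2) holds, but \eqref{Schlieder} fails.
 \item[(b)] $\Hi=\mathbb{C}^2\otimes\ell^2$, $\N_A={\sf B}(\mathbb{C}^2)\otimes\one$ and $\N_B=\one\otimes{\sf B}(\ell^2)$.
\end{itemize}
\end{proposition}
{\it Proof.} (a) Let $\pe\pf=0$ for non-zero projections $\pe\in\N_A$, $\pf\in\N_B$. By \eqref{Cuntz}, $\pf$ has infinite rank, so there is $w\in\BH$ with $w^*w=\pe$ and $ww^*\le\pf$. The unitary $U=w+w^*+\one-\pe-ww^*$ maps $\pe\Hi$ into $\pf\Hi$. Choose $\omega_A$ with $\omega_A(\pe)=1$. If $\|V-U\|<1$, every normal extension $\varphi$ of $\omega_A$ satisfies $\varphi(\pf)=0$ and $\varphi(V^*\pf V)\ge(1-\|V-U\|)^2>0$.

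(b) Let $\epsilon_1,\epsilon_2$ be an orthonormal basis of $\mathbb{C}^2$, and let $\omega_A$ be the vector state of $\epsilon_1$. Its normal extensions are given by $|\epsilon_1\rangle\langle\epsilon_1|\otimes\varrho$ with density matrices $\varrho$ on $\ell^2$. For a unitary $V$, define $K_1,K_2$ by $V(\epsilon_1\otimes x)=\sum_j\epsilon_j\otimes K_jx$. Then \eqref{DC} reads $\varrho=\sum_jK_j\varrho K_j^*$, which implies $\|\varrho\|\le\|\varrho\|\,\|\sum_jK_jK_j^*\|$ in the operator norm. So there is no solution on the open set where $\|\sum_jK_jK_j^*\|<1$. To see that this set is non-empty, take isometries $t_1,t_2$ on $\ell^2$ with $t_1t_1^*+t_2t_2^*=\one$, and put $K_j=t_j/\sqrt2$. The resulting isometry from $\epsilon_1\otimes\ell^2$ into $\Hi$ has a range of infinite codimension, so it extends to a unitary, and $\sum_jK_jK_j^*=\frac12\one$. \hfill$\Box$
\\[8pt]
In situation (b), the hypotheses \eqref{Schlieder} and (P) hold and \eqref{DC} is Deutsch's equation \eqref{Deutsch}. Generic solvability is therefore a consequence of the structure of local algebras, or of the presence of an environment. It does not hold for arbitrary infinite dimensional systems.

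Our last result shows that the environment is also needed in Prop.\ \ref{main}(c). The criterion used to exclude invariant states is of the kind introduced by Hajian and Kakutani \cite{HK} in ergodic theory.

\begin{proposition}\label{noproduct}
Let $\N_B$ be the hyperfinite type ${\rm III}_1$ factor, and suppose that $\ba\bb\mapsto\ba\otimes\bb$ identifies $\M=\N_A\vee\N_B$ with $\N_A\,\overline{\otimes}\,\N_B$. Fix a normal state $\omega_A$. Then for all $U$ in a norm dense $G_\delta$ subset of the unitary group of $\M$, no normal solution of \eqref{DC} is a product state across $\N_A$ and $\N_B$.
\end{proposition}
{\it Proof.} For a unitary $U\in\M$, define a normal unital completely positive map on $\N_B$ by
\[
 \Psi_U(\bb)=(\omega_A\otimes{\rm id})(U^*\bb U)\,.
\]
It depends norm continuously on $U$. A product solution restricts to a normal state $\sigma$ on $\N_B$ with $\sigma\circ\Psi_U=\sigma$. Fix a faithful normal state $\mu$ on $\N_B$. Let $\mathscr{V}_k$ be the norm-open set of those $U$ for which there are $N\in\mathbb{N}$ and a projection $\pg\in\N_B$ with
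\begin{equation}\label{Vk}
 \mu(\one-\pg)<\frac1k\,,\qquad\frac1N\sum_{j=0}^{N-1}\mu(\Psi_U^j(\pg))<\frac1k\,.
\end{equation}
Suppose $U$ lies in every $\mathscr{V}_k$. As $k\to\infty$, the corresponding projections $\pg$ tend strongly to $\one$, while their averages $\frac1N\sum_j\Psi_U^j(\pg)$ tend strongly to $0$. An invariant normal state would take the same value on both, so there is none. By Baire's theorem, it remains to show that each $\mathscr{V}_k$ is dense.

Let $U$, $k$ and $0<\varepsilon<1$ be given. Choose $d>k$ and a self-adjoint $d\times d$ matrix $h$ with distinct eigenvalues and $\|h\|\le\varepsilon$. Let $\psi$ be the normalized sum of an orthonormal eigenbasis of $h$, let $q$ be the projection onto $\mathbb{C}\psi$, and put $q_j=\ee^{-ijh}q\,\ee^{ijh}$. The Ces\`aro means of $\langle\psi,q_j\psi\rangle$ converge to $1/d$. Hence there are $N$ and a faithful state $\nu$ on $M_d(\mathbb{C})$, close to the vector state of $\psi$, with
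\begin{equation}\label{nu}
 \nu(\one-q)<\frac1k\,,\qquad\frac1N\sum_{j=0}^{N-1}\nu(q_j)<\frac1k\,.
\end{equation}
The hyperfinite type ${\rm III}_1$ factor is unique up to isomorphism \cite{Haagerup87}, so we may write
\[
 \N_B=\N_1\,\overline{\otimes}\,\bigotimes_{n\ge1}(M_d(\mathbb{C}),\nu)\qquad\text{with }\N_1\cong\N_B\,.
\]
Let $\pi_n$ be the embedding of the $n$th matrix algebra. Then $\pi_n(x)\to\nu(x)\one$ weakly for each matrix $x$. Let $\hat\mu$ be the faithful normal state on $\M$ which is the product of a faithful normal state on $\N_A\,\overline{\otimes}\,\N_1$ with the copies of $\nu$. The norm $\|y\|_{\hat\mu}=\hat\mu(y^*y)^{1/2}$ induces the strong topology on bounded sets. As $\nu$ is faithful, for each matrix $x$ there is a constant $C_x$ with
\begin{equation}\label{Cx}
 \|y\,\pi_n(x)\|_{\hat\mu}\le C_x\|y\|_{\hat\mu}\qquad(y\in\M,\ n\in\mathbb{N})\,.
\end{equation}
Approximating $U$ in $\|\,.\,\|_{\hat\mu}$ by elements that involve only finitely many of the matrix algebras, and using \eqref{Cx}, we find $[U,\pi_n(x)]\to0$ strongly. By normality and the Kadison-Schwarz inequality, normal unital completely positive maps preserve bounded strong null sequences. Hence $\Psi_U(\pi_n(x))-\pi_n(x)\to0$ strongly.

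Now put $U_n=U\pi_n(\ee^{ih})$. Then $\|U_n-U\|\le\varepsilon$ and $\Psi_{U_n}(\bb)=\pi_n(\ee^{-ih})\Psi_U(\bb)\pi_n(\ee^{ih})$. The differences $\Delta_{j,n}=\Psi_{U_n}^j(\pi_n(q))-\pi_n(q_j)$ satisfy $\Delta_{0,n}=0$ and
\[
 \Delta_{j+1,n}=\pi_n(\ee^{-ih})\big[\Psi_U(\Delta_{j,n})+\Psi_U(\pi_n(q_j))-\pi_n(q_j)\big]\pi_n(\ee^{ih})\,.
\]
By \eqref{Cx} and induction on $j$, $\Delta_{j,n}\to0$ strongly as $n\to\infty$. Therefore $\mu(\Psi_{U_n}^j(\pi_n(q)))\to\nu(q_j)$ for each $j$. In view of \eqref{nu}, $U_n$ fulfills \eqref{Vk} with $\pg=\pi_n(q)$ once $n$ is large. \hfill$\Box$
\\[8pt]
If $\N_A$ is also of type III, Prop.\ \ref{main} applies to the same algebra $\M$. For given $\omega_A$, a generic coupling of $A$ and $B$ then has exact solutions, and each of them carries correlations between the two system parts.

\section{Conclusion}

The approximation theorem of Tolksdorf and Verch cannot be sharpened to $\varepsilon=0$ for all unitaries. Prop.\ \ref{nogo} makes no reference to the spacetime, so a theory on a spacetime with CTCs does no better in this respect, as long as $\N_B$ is infinite dimensional. On the other hand, by Prop.\ \ref{main} the failure of exact solvability is confined to a nowhere dense set in the norm topology. It is removed by an arbitrarily weak additional interaction, and the solvability so obtained is as stable as it can be. All of this holds on globally hyperbolic spacetimes. The doubts expressed in \cite{TV1} about reading the D-CTC condition as evidence for CTCs therefore extend from approximate to exact solutions.

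Some questions are not settled here. The condition $\kappa(U)>0$ is sufficient but not necessary, as $U=\one$ shows, and we have no characterization of the individual solvable unitaries. In particular, we do not know whether the unperturbed time evolution of a quantum field theory is always solvable. Furthermore, $G$ is obtained from a category argument, and we have no bound on the energy of the solutions. It would be of interest to know whether $G$ can be taken from a restricted class of physical interactions, and whether solutions can be found which fulfill the microlocal spectrum condition.

\section{Appendix}

{\it Proof of Lemma \ref{lift}.} Write $\varphi=\omega^\xi$ with $\xi\in\mathcal{K}$. Let $\Hi_0$ be the Hilbert space of the standard form of $\N$. Let $\xi_0$ and $\zeta_0$ be the vectors in its natural cone which represent $\varphi|_{\N}$ and $\omega$. They satisfy $\|\xi_0-\zeta_0\|^2\le\|\varphi|_{\N}-\omega\|$, see \cite[Lemma 2.10]{Haagerup75}. The map $x\xi_0\mapsto x\xi$, $x\in\N$, extends to an isometric intertwiner from $\overline{\N\xi_0}$ into $\mathcal{K}$. The orthogonal complement of $\overline{\N\xi_0}$ carries a normal representation of $\N$ on a separable space, so it embeds into a second copy of $\mathcal{K}$. We obtain an isometric intertwiner $W:\Hi_0\to\mathcal{K}\oplus\mathcal{K}$ with $W\xi_0=\xi\oplus0$. Let $\varphi'$ be the state on $\BH$ induced by $W\zeta_0$. It restricts to $\omega$ on $\N$, and $\|\varphi'-\varphi\|\le2\|W\zeta_0-W\xi_0\|=2\|\zeta_0-\xi_0\|$. \hfill$\Box$
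\\[10pt]
{\it Proof of Lemma \ref{divide}.} We use two theorems. By Longo \cite[proof of Thm.\ 3]{Longo}, a von Neumann algebra other than $\mathbb{C}$ which has a faithful normal state with trivial centralizer is a type ${\rm III}_1$ factor. A self-contained proof is given in \cite[Lemma 2.1]{MV}, where similar partitions of unity are used for another purpose. By Connes and St{\o}rmer \cite[Thm.\ 4]{CS}, on a type ${\rm III}_1$ factor with separable predual the unitary orbit of any normal state is norm dense in the set of normal states.

Cutting down by the support of $\omega$, we may assume that $\omega$ is faithful. Let $\N_\omega$ be its centralizer. Choose a maximal orthogonal family $(r_k)_{k\ge1}$ of minimal projections of $\N_\omega$, which may be finite or empty, and put $r_0=\one-\sum_{k\ge1}r_k$. Then $\omega=\sum_{k\ge0}\omega(r_k\,.\,r_k)$. It suffices to prove the lemma for the normalized restriction of $\omega$ to each non-zero corner $r_k\N r_k$. Indeed, one then adds up the projections over $k$, and averages the states with the weights $\omega(r_k)$.

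The algebra $r_0\N_\omega r_0$ has no minimal projections. So $r_0$ is a sum of $n$ projections of $\N_\omega$ on which $\omega$ takes equal values, and these give an exact decomposition of the required form. For $k\ge1$, the normalized restriction of $\omega$ to the type III algebra $r_k\N r_k$ has the centralizer $r_k\N_\omega r_k=\mathbb{C}r_k$. Hence $r_k\N r_k$ is a type ${\rm III}_1$ factor. Take the average of any $n$ normal states on it with mutually orthogonal supports. A unitary conjugate of this average lies within $\eta$ of the normalized restriction of $\omega$, and it has the required form. \hfill$\Box$

\end{document}
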